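# A proof of Helleseth's three-valued conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helleseth conjectured that two $p$-ary m-sequences of period $p^n-1$ never have three-valued cross-correlation when $n$ is a power of $2$. This was known for $p=2$ and $p=3$. We prove it for every prime $p$. More generally, let $F$ be any map from $\mathbb F_{p^n}$ to itself with $F(0)=0$ whose Walsh transform is integral and takes exactly two nonzero values. We show that both values have $p$-adic valuation strictly greater than $n/2$.

## 1. Introduction

Let $p$ be a prime, $q=p^n$ and $K=\mathbb F_q$. Let $\psi(x)=\zeta_p^{\operatorname{Tr}(x)}$ be the canonical additive character of $K$, and let $v_p$ be the $p$-adic valuation, with $v_p(p)=1$. Throughout, $d$ is a positive integer coprime to $q-1$. Put
$$W_{K,d}(u)=\sum_{x\in K}\psi(x^d+ux).$$
The numbers $W_{K,d}(u)-1$, for $u\in K^*$, are the cross-correlation values of an m-sequence of period $q-1$ and its decimation by $d$.

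We call $W_{K,d}$ *three-valued* if it takes exactly three values on $K^*$. We call $d$ *degenerate* over a subfield $E\subseteq K$ if $d$ is congruent to a power of $p$ modulo $|E|-1$.

Helleseth [4, Theorem 4.1] showed that $W_{K,d}$ takes at least three values on $K^*$ if and only if $d$ is nondegenerate over $K$. Three-valued examples exist for every $p$ whenever $n$ is not a power of $2$, by work of Gold, Kasami, Welch, Trachtenberg and Helleseth (see [1, Table 1]). Helleseth conjectured that there are none in the remaining degrees.

**Conjecture** (Helleseth, 1976 [4, Conjecture 5.2]). *If $n$ is a power of $2$, then $W_{K,d}$ is not three-valued.*

### Previously known results

- Calderbank, McGuire, Poonen and Rubinstein [2] excluded value sets $\{0,\pm A\}$ for $p=2$. Aubry, Katz and Langevin [1] excluded such symmetric value sets for all $p$.
- Feng [3] proved the conjecture for $p=2$, assuming that one of the values is $0$. Katz [6] removed this assumption.
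- Katz [7] proved the conjecture for $p=3$. For every $p$, he showed that the nonzero values $A,B$ of a three-valued sum satisfy either $v_p(A),v_p(B)>n/2$ or $v_p(A)=v_p(B)=n/2$. He showed that a counterexample must satisfy the second alternative, and excluded that alternative for $p\le 3$.
- Katz and Langevin [8] showed that the conjecture would follow from a further conjecture on differential multiplicities.

The case $p\ge5$ remained open. See Open Problem 1 in the 2024 survey of Helleseth and Li [5].

### New results

**Theorem 1.** *Helleseth's conjecture holds for every prime $p$. Thus, if $n$ is a power of $2$ and $d$ is nondegenerate over $K$, then $W_{K,d}$ takes at least four values on $K^*$.*

With the known examples, this shows that $\mathbb F_{p^n}$ admits a three-valued exponent if and only if $n$ is not a power of $2$.

Theorem 1 follows from a divisibility theorem that is not restricted to power maps. For $F\colon K\to K$, write
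$$W_F(b,a)=\sum_{x\in K}\psi(bF(x)+ax).$$

**Theorem 2.** *Let $F\colon K\to K$ satisfy $F(0)=0$. Suppose that the nonzero values of $W_F(b,a)$, for $b\in K^*$ and $a\in K$, are exactly two distinct integers $A$ and $B$. Then*
$$v_p(A)>n/2\qquad\text{and}\qquad v_p(B)>n/2.$$

In particular, Katz's second alternative never occurs, in any characteristic or degree. The examples in [1, Table 1] attain the resulting bound $\lfloor n/2\rfloor+1$ for every $p$ and every $n\ge3$ with $4\nmid n$.

We also obtain a restriction on three-valued exponents over arbitrary finite fields. It was proved in [1] under the additional hypothesis $A=-B$.

**Theorem 3.** *Suppose that $W_{K,d}$ is three-valued. Let $I\subset J\subseteq K$ be subfields with $[J:I]=2$. If $d$ is degenerate over $I$, then it is degenerate over $J$. In particular, $d$ is degenerate over $\mathbb F_{p^{2^s}}$ whenever $2^s\mid n$.*

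### Method

Our argument resembles the approach of Kölsch and Polujan [9] to *almost balanced* maps, those whose nonempty fibres all have the same size with one exception. In their work, equality in a Walsh moment bound forces uniform fibre sizes [9, Theorems 5.5 and 5.6]. Uniform fibre sizes give congruences, which they compare with a first moment to prove nonexistence results [9, Theorem 5.2].

Here the relevant map is the derivative $x^d+(1-x)^d$. Katz [7, Remark 4.6] observed that it has this fibre structure in any counterexample. Our new ingredient is a first moment taken *in characteristic $p$*: we add up the solutions of $X+Y+Z=P$ in the graph of the function, as elements of $K\times K$. The symmetry of the three variables then gives the missing congruence.

The moment and divisibility computations in Section 3 (Steps 1–3 and 5) adapt those of Feng [3] and Katz [7] from power maps to arbitrary maps.

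## 2. A first moment in characteristic $p$

Let $G$ be a finite vector space over $\mathbb F_p$ and let $\Gamma\subseteq G$. For $P\in G$, put
$$r(P)=\#\{(Y,Z)\in\Gamma^2: Y+Z=P\}.$$

**Lemma 4.** *For every $P\in G$, the following identity holds in $G$:*
$$\sum_{X\in\Gamma}r(P-X)\,(3X-P)=0.\tag{1}$$

*Proof.* Let $T=\{(X,Y,Z)\in\Gamma^3:X+Y+Z=P\}$. The left side of (1) equals $\sum_T(3X-P)$. Since $T$ is invariant under permutations of the coordinates, $\sum_TX=\sum_TY=\sum_TZ$. Hence
$$\sum_T(3X-P)=\sum_T(X+Y+Z-P)=0.\qquad\square$$

**Lemma 5.** *Suppose that $\Gamma=-\Gamma$ and that $p$ divides $|\Gamma|$. Let $P\in\Gamma\setminus\{0\}$ and $\lambda\in\mathbb Z$. If*
$$r(P-X)\equiv\lambda\pmod p\qquad\text{for all }X\in\Gamma\setminus\{P\},$$
*then $p\mid\lambda$.*

*Proof.* First let $p=2$. Since $|\Gamma|$ is even, there is some $X\in\Gamma\setminus\{P\}$. Interchanging $Y$ and $Z$ is a fixed-point-free involution on the solutions of $Y+Z=P-X$. So $r(P-X)$ is even, and hence so is $\lambda$.

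Now let $p$ be odd. Since $\Gamma=-\Gamma$, we have $r(0)=|\Gamma|\equiv0\pmod p$. The term $X=P$ in (1) therefore vanishes, leaving
$$\lambda\sum_{X\in\Gamma\setminus\{P\}}(3X-P)=0.$$
Also $\sum_{X\in\Gamma}X=0$ and $|\Gamma|P=0$, so $\sum_{X\in\Gamma}(3X-P)=0$. Removing the term $X=P$ shows that the displayed sum is $-2P$. Thus $2\lambda P=0$. Since $P\neq0$ and $p$ is odd, $p\mid\lambda$. $\square$

Identity (1) also restricts which almost balanced derivatives a power permutation can have. The next proposition is not used in Sections 3 and 4, but it gives a short route from Katz's work to Theorem 1.

**Proposition 6.** *Let $p$ be odd and define $h\colon K\to K$ by $h(x)=x^d+(1-x)^d$. Suppose that $|h^{-1}(1)|=V$ and that every other nonempty fibre of $h$ has size $\Delta$. Then*
$$V(V-\Delta-4)\equiv0\pmod p.$$

*Proof.* Take $\Gamma=\{(z,z^d):z\in K\}$ and $P=(1,1)$, and put $S=h^{-1}(1)$. Note that $d$ is odd, so $r(0)=q$.

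Let $X=(z,z^d)$ with $z\ne1$. Scaling by $1-z$ shows that $r(P-X)$ is the size of the fibre of $h$ over
$$\frac{1-z^d}{(1-z)^d}=h\!\left(\frac1{1-z}\right).$$
This fibre is nonempty, and it is the fibre over $1$ exactly when $z\in S$. The first coordinate of (1) therefore gives, in $K$,
$$V\sum_{z\in S\setminus\{1\}}(3z-1)+\Delta\sum_{z\notin S}(3z-1)=0.$$

The set $S$ contains $1$ and is invariant under $z\mapsto1-z$, so $\sum_{z\in S}z=V/2$. Also $\sum_{z\in K}(3z-1)=0$. The two sums above are thus $V/2-2$ and $-V/2$, and the claim follows. $\square$

By [7, Remark 4.6], a counterexample to the conjecture with $p\ge5$ satisfies the hypothesis of Proposition 6 with
$$\Delta=-AB/q,\qquad V=A+B+\Delta,\qquad v_p(A)=v_p(B)=n/2.$$
Then $V\equiv\Delta\not\equiv0\pmod p$, while Proposition 6 gives $p\mid4\Delta$. This contradiction already settles the open cases. We now give a full proof of the more general Theorem 2, which does not rely on [7].

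## 3. Proof of Theorem 2

Let $G=K\times K$ and $\Gamma=\{(x,F(x)):x\in K\}$. Then $|G|=q^2$, $|\Gamma|=q$ and $0\in\Gamma$. Let $g$ be the indicator function of $\Gamma$, so that $r=g*g$, where $*$ denotes convolution on $G$. For a function $f$ on $G$ and a character $\chi$ of $G$, write
$$\hat f(\chi)=\sum_{P\in G}f(P)\chi(P).$$

The characters of $G$ are $\chi(x,y)=\psi(ax+by)$, and $\hat g(\chi)=W_F(b,a)$. This vanishes when $b=0$ and $a\neq0$. So, with $\chi_0$ the trivial character,
$$\hat g(\chi_0)=q,\qquad \hat g(\chi)\in\{0,A,B\}\quad(\chi\ne\chi_0).$$

Since $\hat g$ is real, Fourier inversion gives $g(-P)=g(P)$. Thus $\Gamma=-\Gamma$, that is, $F(-x)=-F(x)$. Setting $P_0=(0,1)$, we obtain
$$r(0)=q,\qquad g(P_0)=r(P_0)=0.\tag{2}$$

Each of $A,B$ is a sum of $q$ powers of $\zeta_p$, and so is divisible by $1-\zeta_p$ in $\mathbb Z[\zeta_p]$. As both are rational integers,
$$p\mid A,\qquad p\mid B.\tag{3}$$

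### Step 1. Signs

Fourier inversion at $0$ gives $\sum_\chi\hat g(\chi)=q^2$ and $\sum_\chi\hat g(\chi)^2=q^3$. Hence
$$\sum_\chi\hat g(\chi)\bigl(q-\hat g(\chi)\bigr)=0.$$
At least one of $A,B$ differs from $q$, so some term is nonzero. There are therefore terms of both signs. Since $\hat g(\chi)\le q$ for all $\chi$, we may choose the names so that $B<0<A<q$. Put
$$\lambda=-AB/q>0.$$

### Step 2. Moment identities

Define
$$R=r-(A+B)g,\qquad \rho=R(0)=q-A-B.$$
The function $R$ is integer-valued and satisfies $R(-P)=R(P)$. Its Fourier transform is $\hat R=\hat g\,(\hat g-A-B)$. Thus $\hat R(\chi_0)=q\rho$, and for $\chi\neq\chi_0$,
$$\hat R(\chi)=\begin{cases}\lambda q&\text{if }\hat g(\chi)\ne0,\\0&\text{if }\hat g(\chi)=0.\end{cases}$$

It follows that the Fourier transforms of $R*g-\lambda q\,g$ and $R*R-\lambda q\,R$ vanish at every nontrivial character. Both functions are therefore constant. Evaluating their transforms at $\chi_0$ gives the constants:
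$$R*g=\lambda q\,g+(\rho-\lambda),\qquad R*R=\lambda q\,R+\rho(\rho-\lambda).\tag{4}$$

Evaluating the first identity at $P_0$ shows that $\rho-\lambda\in\mathbb Z$. Hence $\lambda\in\mathbb Z$.

Evaluating it at $P\in\Gamma$ and subtracting the term $R(0)=\rho$ gives
$$\sum_{X\in\Gamma\setminus\{P\}}R(P-X)=\lambda(q-1)\qquad(P\in\Gamma).\tag{5}$$

Evaluating the second identity at $0$ gives $\sum_PR(P)^2=\lambda q\rho+\rho(\rho-\lambda)$. Since $\sum_PR(P)=q\rho$, we get $\sum_PR(P)(R(P)-\lambda)=\rho(\rho-\lambda)$. The right side is exactly the term $P=0$, so
$$\sum_{P\ne0}R(P)\bigl(R(P)-\lambda\bigr)=0.\tag{6}$$

### Step 3. Congruences prime to $p$

Write
$$A=p^i\alpha,\qquad -B=p^j\beta,\qquad A-B=p^k\gamma,$$
with $\alpha,\beta,\gamma$ positive integers prime to $p$. Then $\lambda=p^{i+j-n}\alpha\beta$. Since $\lambda$ is an integer, $i+j\ge n$. We claim that
$$R(P)\equiv\lambda\,g(P)\pmod{\alpha\beta\gamma}\qquad\text{for all }P\in G.\tag{7}$$

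Fourier inversion applied to $r-Bg$ gives
$$q^2\bigl(r(P)-Bg(P)\bigr)=q(q-B)+A(A-B)\sum_{\chi:\ \hat g(\chi)=A}\overline{\chi(P)}.$$
The last sum is an algebraic integer, and the equation shows that it is rational. So it lies in $\mathbb Z$. Subtract the same equation at $P_0$ and use (2). As $q$ is prime to $\alpha\gamma$, we obtain
$$r(P)\equiv Bg(P)\pmod{\alpha\gamma}.$$

At $P=0$ this says $q\equiv B\pmod{\alpha\gamma}$. Hence $\lambda q=-AB\equiv-Aq$, and so $\lambda\equiv-A\pmod{\alpha\gamma}$. Therefore
$$R(P)\equiv-Ag(P)\equiv\lambda g(P)\pmod{\alpha\gamma}.$$
Interchanging the roles of $A$ and $B$ gives $R(P)\equiv\lambda g(P)\pmod{\beta\gamma}$.

Since $q\equiv B\pmod\alpha$, a prime dividing both $\alpha$ and $\beta$ would divide $q$. Hence $\gcd(\alpha,\beta)=1$ and $\operatorname{lcm}(\alpha\gamma,\beta\gamma)=\alpha\beta\gamma$. This proves (7).

### Step 4. The strict inequality $i+j>n$

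Suppose that $i+j=n$. Then $\lambda=\alpha\beta$ is prime to $p$. By (7), every value of $R$ is a multiple of $\lambda$. Each term of (6) is therefore nonnegative, and so
$$R(P)\in\{0,\lambda\}\qquad\text{for all }P\ne0.$$

Fix $P\in\Gamma\setminus\{0\}$. The sum in (5) has $q-1$ terms, each at most $\lambda$, so all of them equal $\lambda$. By (3),
$$r(P-X)=\lambda+(A+B)\,g(P-X)\equiv\lambda\pmod p\qquad\text{for all }X\in\Gamma\setminus\{P\}.$$
Lemma 5 gives $p\mid\lambda$, a contradiction. Hence $i+j>n$, which proves the theorem when $i=j$.

### Step 5. Unequal valuations

We first show that $\alpha\beta\gamma\le\lambda$. Suppose instead that $\alpha\beta\gamma>\lambda$. By (7), no value of $R$ lies strictly between $0$ and $\lambda$. So (6) again forces $R(P)\in\{0,\lambda\}$ for $P\ne0$.

Since $0\not\equiv\lambda\pmod{\alpha\beta\gamma}$, congruence (7) now gives $R(P)=\lambda g(P)$ for all $P\ne0$. In particular, $r$ vanishes outside $\Gamma$. Thus $\Gamma$ is closed under addition and is a subgroup of $G$. Then $\hat g$ takes only the values $0$ and $q$, contradicting $B<0$.

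Hence $\alpha\beta\gamma\le\lambda$, that is, $\gamma\le p^{i+j-n}$.

Now suppose $i\ne j$. Then $k=\min(i,j)$ and $p^k\gamma=A+|B|>p^{\max(i,j)}$. Therefore
$$p^{\max(i,j)-\min(i,j)}<\gamma\le p^{i+j-n},$$
which gives $2\min(i,j)>n$. This completes the proof of Theorem 2. $\square$

## 4. Proofs of Theorems 3 and 1

For every subfield $E\subseteq K$, the exponent $d$ is coprime to $|E|-1$. Extend $v_p$ to $\mathbb Q(\zeta_p)$ and put
$$\mu(E)=\min_{u\in E^*}v_p\bigl(W_{E,d}(u)\bigr).$$
We use three published results, each valid in every characteristic.

**(a)** (Katz [6, Theorems 1.7 and 1.9].) If $W_{K,d}$ is three-valued, then its values are rational integers, one of them is $0$, and $d\equiv1\pmod{p-1}$.

**(b)** (Aubry–Katz–Langevin [1, Corollary 4.2].) If $J$ is a subfield of $K$, then $\mu(K)\le[K:J]\,\mu(J)$.

**(c)** (Aubry–Katz–Langevin [1, Corollary 4.4].) If $[J:I]=2$ and $d$ is degenerate over $I$ but not over $J$, then $\mu(J)=[I:\mathbb F_p]$.

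*Proof of Theorem 3.* By (a), the values of $W_{K,d}$ on $K^*$ are $0,A,B$, where $A,B$ are distinct nonzero integers. Also $W_{K,d}(0)=0$, because $F(x)=x^d$ permutes $K$. For $b\ne0$, write $b=c^d$. Substituting $x\mapsto x/c$ gives $W_F(b,a)=W_{K,d}(a/c)$. So Theorem 2 applies to $F$ and yields
$$\mu(K)>n/2.$$

If $d$ were degenerate over $I$ but not over $J$, then (b) and (c) would give
$$\mu(K)\le[K:J]\,[I:\mathbb F_p]=n/2,$$
a contradiction. This proves the first assertion.

By (a), $d$ is degenerate over $\mathbb F_p$. The second assertion follows by applying the first along the tower
$$\mathbb F_p\subset\mathbb F_{p^2}\subset\mathbb F_{p^4}\subset\dots\subset\mathbb F_{p^{2^s}}.\qquad\square$$

*Proof of Theorem 1.* Suppose that $n=2^s$ and that $W_{K,d}$ is three-valued. By Theorem 3, $d$ is degenerate over $K$. Then $\psi(x^d)=\psi(x)$ for all $x\in K$, so
$$W_{K,d}(u)=\sum_{x\in K}\psi\bigl((1+u)x\bigr)\in\{0,q\}.$$
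This contradicts three-valuedness. Since a nondegenerate exponent gives at least three values [4, Theorem 4.1], it gives at least four. $\square$

**Remark.** We do not prove that $A=-B$ for every three-valued sum. That separate conjecture would imply Theorem 1 by [1], but the proof above does not need it.
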